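\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Electron-positron pair creation in an inhomogeneous magnetic field:
an optimal local bound in 3+1 dimensions and its counterparts in lower dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pair creation in vacuum by a constant electric field parallel to a
static magnetic field $B(x_1,x_2)$ that may vary arbitrarily strongly and
rapidly in the transverse plane. If $B$ does not reverse, we prove that the
exact one-loop probability never exceeds the constant-field formula evaluated
with the local field and integrated over space. The bound is optimal. It
follows from a new inequality for the heat trace of the Pauli operator, which
also gives the optimal form of Fry's bounds on the vacuum energy in 2+1
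dimensions and on the fermion determinant in 1+1 dimensions.
\end{abstract}

\maketitle

\section{Introduction}

The decay of the vacuum in a constant electric field was calculated by
Schwinger \cite{Schwinger}, and the effect of a constant magnetic field was
included by Nikishov \cite{Nikishov}. Lin \cite{Lin} derived the probability
for constant fields of any magnitudes and directions in 3+1 dimensions, and
treated 2+1 and 1+1 dimensions as well. General dimensions are discussed in
Ref.~\cite{GG}. For parallel fields the probability per unit time and volume is
\begin{equation}
w_0(E,B)=\frac{e^2|EB|}{4\pi^2}\sum_{n=1}^\infty\frac1n
\coth\Big(n\pi\frac{|B|}{|E|}\Big)\exp\Big(-\frac{n\pi m^2}{|eE|}\Big).
\label{w0}
\end{equation}

Much less is known when the magnetic field is not uniform. A few profiles can
be solved \cite{CDD}. Otherwise one usually inserts the local field into the
constant-field formula, which is the locally constant field approximation. For
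the magnetic vacuum energy this has been justified in the limit of slow
variation \cite{GLS}, but such a limit says nothing about a given field.
Indeed, Copinger and Fukushima \cite{CF} have argued that a transverse
modulation of $B$ can enhance pair creation exponentially.

The closest earlier results for general profiles are two inequalities. Fry
\cite{Fry1,Fry2} bounded fermion determinants, for any field of one sign, by
integrals of functions of the local field. His bounds are not attained by
uniform fields, because they discard the Landau quantization of the orbits.
Loss and Thaller \cite{LT} showed that the magnetic heat kernel for
$B(x)\geq B_0>0$ is bounded by the maximum of the kernel for $B_0$. This is
attained by uniform fields, but it involves only the minimum of $B$.

In this paper we obtain a bound that is both local and exact for uniform
fields. Let ${\bf E}=E{\bf e}_3$ be constant and let
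${\bf B}=B(x_1,x_2){\bf e}_3$ be smooth, periodic and of one sign. Then the
probability $w$ satisfies
\begin{equation}
\av{w}\leq\av{w_0(E,B(x))},
\label{main}
\end{equation}
where the brackets denote the average over a period cell. Equality holds only
for uniform $B$, and is approached when any profile is stretched. The same
bound holds for flux tubes of any shape. We assume no rotational symmetry,
weak field or slow variation. Thus Eq.~(\ref{w0}) gives the exact
supremum of the probability over all profiles with a given distribution of
field values.

The proof bounds the entropy of a density matrix by following it along a
diffusion. This idea goes back to Stam \cite{Stam}, and its quantum version is
developed in Refs.~\cite{KS,DPR}. Our estimate of the entropy production is a
quantum Cram\'er-Rao inequality of the type associated with monotone metrics
\cite{Petz}. Trading a density gradient for a magnetic term is an idea of
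Ref.~\cite{LT}. The new step is to let the coefficients in these estimates
depend on the local density, and to show that the resulting gradient terms have
the right sign. This is done in Sec.~II. The consequences in 2+1 and 1+1
dimensions are given in Secs.~III and IV, and Sec.~V is a summary.

\section{3+1 dimensions}

\subsection{Reduction to a heat kernel}

We set $\hbar=c=1$, take $m>0$ and $E\ne0$, and treat the electromagnetic field
as a classical background. Write $x=(x_1,x_2)$ and $b(x)=|e|B(x)$. The overall
sign of $b$ will not matter, since complex conjugation reverses it and
exchanges the two operators $H_\pm$ below. Let $\Pi_k=-i\partial_k-A_k$ with
$\partial_1A_2-\partial_2A_1=b$, and put
\begin{equation}
T=\Pi_1+i\Pi_2,\qquad H_+=TT^\dagger=\Pi^2+b,\qquad
H_-=T^\dagger T=\Pi^2-b .
\end{equation}
We denote by $\rho_\pm(t,x)$ the diagonal of the kernel of $e^{-tH_\pm}$.

The longitudinal and transverse motions separate, as is well known (see, e.g.,
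Ref.~\cite{CF}). The Dirac Hamiltonian is $-i\alpha_3\partial_3-eEx_3+M$, where
$M=\alpha_1\Pi_1+\alpha_2\Pi_2+\beta m$ anticommutes with $\alpha_3$, and
$M^2-m^2$ consists of two copies of $H_+\oplus H_-$. Hence each state of
$H_+\oplus H_-$ with energy $\varepsilon$ gives one Dirac field in 1+1
dimensions with squared mass $m^2+\varepsilon$. By Eq.~(64$'$) of
Ref.~\cite{Lin}, its probability per unit time and length is
$-(|eE|/2\pi)\ln[1-e^{-\pi(m^2+\varepsilon)/|eE|}]$. Expanding the logarithm
and summing over states, we have
\begin{equation}
w(x)=\frac{|eE|}{2\pi}\sum_{n=1}^\infty\frac{e^{-m^2t_n}}{n}
[\rho_+(t_n,x)+\rho_-(t_n,x)],\qquad t_n=\frac{n\pi}{|eE|}.
\label{w}
\end{equation}
The vacuum persistence probability is $\exp(-\int d^4x\,w)$. For uniform $b$
one has $\rho_++\rho_-=(b/2\pi)\coth tb$, and Eq.~(\ref{w}) becomes
Eq.~(\ref{w0}).

Our main task is to prove the following inequality. Let $\Omega$ be a bounded
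plane domain with smooth boundary, let $A$ be smooth on its closure, and let
$H_+^\Omega$ be $H_+$ with Dirichlet boundary conditions. Then for every $t>0$
\begin{equation}
\Tr e^{-tH_+^\Omega}\leq\frac1{4\pi t}\int_\Omega d^2x\,G(tb(x)),\qquad
G(y)=\begin{cases}2y/(e^{2y}-1),&y\geq0,\\ e^{-y},&y<0.\end{cases}
\label{heat}
\end{equation}
For $b\geq0$ the integrand, with its prefactor, is the value of $\rho_+$ in a
uniform field. The Golden-Thompson inequality used by Fry has $e^{-y}$ for all
$y$, which for $y>0$ is larger by the factor $(\sinh y)/y$. By rescaling $x$ we
may set $t=1$, and we do so in the next three subsections.

\subsection{An elementary inequality}

We first collect some functions that describe the uniform field $b=v/2$:
\begin{equation}
p(v)=\frac{v}{e^v-1},\qquad q=p+v=pe^v,\qquad
\lambda=\frac{q-1}{v},\qquad r=\frac1\lambda .
\end{equation}
Values at $v=0$ are defined by continuity. The function $p$ is decreasing and
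strictly convex on the real line, and
\begin{equation}
\frac{dp}{dv}=-\lambda p,\qquad
\frac{d\lambda}{dv}=\lambda(1-\lambda)-\frac{2\lambda-1}{v}
=\frac1{v^2}-\frac1{4\sinh^2(v/2)}>0 .
\label{deriv}
\end{equation}
For $v\geq0$ we have $\frac12\leq\lambda<1$. For $0\leq\theta\leq1$ put
$D=p+\theta v$ and $d\nu=d\theta/D$. Direct integration gives
\begin{equation}
\int_0^1d\nu=1,\qquad\int_0^1\theta\,d\nu=1-\lambda,\qquad
\int_0^1\ln D\,d\theta=\ln p+q-1 .
\label{ints}
\end{equation}

We now regard $v\geq0$, and with it $p,q,\lambda,r,D$, as functions of a
density $\rho>0$ through
\begin{equation}
p(v)=\min(4\pi\rho,1).
\label{vrho}
\end{equation}
For $s>0$ we define
\begin{equation}
a=\frac1{D+s},\qquad \mu=\frac{d}{d\rho}[\rho(1-\lambda)],\qquad
\kappa=\int_0^1d\theta\,\theta(1-\theta)\int_0^\infty ds
\Big[\frac{\partial(\rho a)}{\partial\rho}\Big]^2 .
\label{amk}
\end{equation}
The fact we shall need is that, for $4\pi\rho\neq1$,
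\begin{equation}
0<\mu<1,\qquad \Delta\equiv\mu(1-\mu)-\kappa>0 .
\label{Delta}
\end{equation}

For $4\pi\rho>1$ this is immediate, since $v=0$, $\mu=\frac12$ and
$\kappa=\frac16$. For $4\pi\rho<1$, Eq.~(\ref{deriv}) gives
$\rho\,dv/d\rho=-r$. Put
\begin{equation}
\eta=\frac{\theta r-p}{D},\qquad y=1+\eta=\frac{rq\theta}{D},
\end{equation}
where we used $v+r=rq$. Then $\partial(\rho a)/\partial\rho=a+\eta Da^2$ and
$\partial(\rho/D)/\partial\rho=y/D$. Multiply the first two identities in
Eq.~(\ref{ints}) by $\rho$ and differentiate. This shows that
$d\sigma=y\,d\nu$ is a probability measure on $[0,1]$ with mean $\mu$, so
$0<\mu<1$. The integration over $s$ in Eq.~(\ref{amk}) gives
$\kappa=\int\theta(1-\theta)(y+\eta^2/3)\,d\nu$. Therefore
\begin{equation}
\Delta=\int(\theta-\mu)^2d\sigma-\frac13\int\theta(1-\theta)\,\eta^2d\nu .
\label{Delta2}
\end{equation}

Consider the second term. As $\theta$ runs over $[0,1]$, $y$ runs over $[0,r]$
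and $d\nu=dy/(rq-vy)$. Thus $\int y(rq-vy)\,d\nu=r^2/2$. With $\int y\,d\nu=1$
and Eq.~(\ref{deriv}), this yields
\begin{equation}
\int\eta^2d\nu=\frac{r-r^2/2}{v}=\frac{r^2(2\lambda-1)}{2v}
<\frac{r(1-\lambda)}2 .
\end{equation}
Since $\theta(1-\theta)\leq\frac14$, the term subtracted in Eq.~(\ref{Delta2})
is less than $r(1-\lambda)/24$.

In the first term we use $D\leq q$, which gives
$d\sigma\geq r\theta\,d\theta/D$. The function $\theta/[(1-\lambda)D]$ is a
concave probability density on $[0,1]$. Every such density is a mixture of
triangular densities with base $[0,1]$, and the triangular density with apex at
$c$ has variance $(1-c+c^2)/18\geq1/24$. The first term is therefore at least
$r(1-\lambda)/24$. This proves Eq.~(\ref{Delta}).

\subsection{A local bound on the entropy}

Let $u=(u_1,\ldots,u_N)$ be a column of functions that are smooth on the
closure of $\Omega$ and vanish on its boundary. Define
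\begin{equation}
\gamma=\sum_j|u_j\rangle\langle u_j|,\qquad \rho=u^\dagger u,\qquad
{\cal N}=\int\rho,\qquad S(\gamma)=-\Tr\gamma\ln\gamma .
\end{equation}
Unmarked integrals are over $\Omega$. We also introduce the local quantities
\begin{equation}
J=u^\dagger Tu,\quad K=u^\dagger T^\dagger u,\quad
P=|Tu|^2-\frac{|J|^2}\rho,\quad Q=|T^\dagger u|^2-\frac{|K|^2}\rho .
\end{equation}
With $\partial_\pm=\partial_1\pm i\partial_2$ we have
$[T,f]=-i\partial_+f$, $[T^\dagger,f]=-i\partial_-f$, and
\begin{equation}
\bar K-J=i\partial_+\rho .
\label{KJ}
\end{equation}
By the Schwarz inequality, $P$, $Q$, $|J|^2/\rho$, $|K|^2/\rho$ and
$|\nabla\rho|^2/\rho$ are nonnegative and bounded. They are set to zero where
$\rho=0$, and on that set $\Pi u=0$ almost everywhere.

We shall use as coefficients the functions $f(\rho(x))$ with $f=a$ or
$f=\lambda$. For these, $f$ and $\rho\,df/d\rho$ are bounded at fixed $s>0$.
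They may be treated as Lipschitz functions of $x$ in the formulas below: one
replaces $f(\rho)$ by $f(\max(\rho,\epsilon))$ and lets $\epsilon\to0$ by
dominated convergence.

The aim of this subsection is to show that
\begin{equation}
S(\gamma)\leq\int\Big[\lambda P+(1-\lambda)Q
+\kappa\frac{|\nabla\rho|^2}{\rho}
+\rho\Big(q-1+\ln\frac p{4\pi\rho}\Big)\Big],
\label{entropy}
\end{equation}
where all coefficients are evaluated at $\rho(x)$.

We let $\gamma$ diffuse in momentum:
\begin{equation}
\gamma_s=\int\frac{d^2k}{\pi s}\,e^{-k^2/s}\,
e^{ik\cdot x}\gamma\,e^{-ik\cdot x},\qquad
\gamma_s(x,x')=e^{-s|x-x'|^2/4}\gamma(x,x').
\label{flow}
\end{equation}
The density $\rho$ does not change, while
$\Tr\gamma_s\Pi^2=\Tr\gamma\Pi^2+s{\cal N}$.

First we estimate the entropy at $s=R$. For bounded real $V$, the Gibbs
variational principle gives
\[
S(\gamma_R)+{\cal N}\leq\Tr\gamma_R(\Pi^2/R+V)+\Tr e^{-\Pi^2/R-V}.
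\]
By the Golden-Thompson and diamagnetic inequalities, the last trace is at most
$(R/4\pi)\int e^{-V}$ \cite{CSS}. Taking $e^{-V}=4\pi(\rho+\epsilon)/R$ and
$\epsilon\to0$, we find
\begin{equation}
S(\gamma_R)\leq{\cal N}\ln R+{\cal N}-\int\rho\ln(4\pi\rho)
+\frac1R\Tr\gamma\Pi^2 .
\label{end}
\end{equation}

Next we calculate the entropy gained on the way. Let $\psi_i$ be a complete
orthonormal set of eigenfunctions of $\gamma_s$, with eigenvalues $g_i\geq0$,
and let $z_{ij}$ be the matrix elements of $z=x_1+ix_2$. Since $\Omega$ is
bounded, the equation
$\partial_s\gamma_s=-\frac14\sum_k[x_k,[x_k,\gamma_s]]$ holds in trace norm.
For $\phi_\epsilon(g)=-(g+\epsilon)\ln(g+\epsilon)+\epsilon\ln\epsilon$ it gives
\[
\frac d{ds}\Tr\phi_\epsilon(\gamma_s)=\frac14\sum_{ij}|z_{ij}|^2(g_i-g_j)
\ln\frac{g_i+\epsilon}{g_j+\epsilon}.
\]
We integrate over $s$ and let $\epsilon\to0$ by monotone convergence. Writing
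the logarithm as an integral over $\theta$, we obtain the de Bruijn identity in
the form
\begin{equation}
S(\gamma_R)-S(\gamma)=\int_0^Rds\int_0^1d\theta\;I,\qquad
I=\frac14\sum_{ij}\frac{|z_{ij}|^2(g_i-g_j)^2}{\theta g_i+(1-\theta)g_j}.
\label{debruijn}
\end{equation}
Terms with $g_i=g_j=0$ are omitted.

To bound $I$ from below, take $X=fT+c$, with $f(x)$ real and Lipschitz and
$c(x)$ complex and bounded. Its formal adjoint is
$X^\dagger=fT^\dagger-i\partial_-f+\bar c$. The $\psi_i$ with $g_i>0$ belong to
$H^1_0(\Omega)$, because $\gamma_s$ has finite kinetic energy. Hence $X_{ij}$
is defined in every term that occurs. We apply the inequality
\[
\frac{|Y|^2}{h}\geq2\,{\rm Re}(\bar YX_{ij})-h|X_{ij}|^2,\qquad
\bar Y=\frac i2(g_i-g_j)\overline{z_{ij}},\quad h=\theta g_i+(1-\theta)g_j,
\]
and sum over $i$ and $j$. Since $[X,\bar z]=-2if$, the sum of $\bar YX_{ij}$ is
$\frac i2\Tr\gamma_s[X,\bar z]=\int f\rho$. Thus
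\begin{equation}
I\geq2\int f\rho-\theta\Tr\gamma_sXX^\dagger-(1-\theta)\Tr\gamma_sX^\dagger X,
\label{CR}
\end{equation}
where the traces are understood as quadratic forms.

These traces are local. In the average (\ref{flow}), $T$ is shifted by
$k_1+ik_2$, which has mean zero and mean square modulus $s$. Resolve $Xu$ and
$X^\dagger u$ at each point into parts parallel and orthogonal to $u$. With
Eq.~(\ref{KJ}) and $C=fJ+c\rho$, we get
\begin{align}
\Tr\gamma_sX^\dagger X&=\int\Big[f^2(P+s\rho)+\frac{|C|^2}\rho\Big],\\
\Tr\gamma_sXX^\dagger&=\int\Big[f^2(Q+s\rho)
+\frac{|C+i\partial_+(f\rho)|^2}\rho\Big].
\end{align}
Choose $c$ so that $C=-i\theta\,\partial_+(f\rho)$ where $\rho>\epsilon$, put
$c=0$ elsewhere, and let $\epsilon\to0$. Then Eq.~(\ref{CR}) becomes
\begin{equation}
I\geq\int\Big\{2f\rho-f^2[\theta Q+(1-\theta)P+s\rho]
-\theta(1-\theta)\frac{|\nabla(f\rho)|^2}\rho\Big\}.
\label{Ilocal}
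\end{equation}

We now take $f=a(\rho(x))$ from Eq.~(\ref{amk}), for which
$2a-sa^2=a+Da^2$, and insert Eq.~(\ref{Ilocal}) into Eq.~(\ref{debruijn}). We
have $\int_0^Ra\,ds\geq\ln(R/D)$ and $\int_0^\infty a^2ds=1/D$. With
Eqs.~(\ref{ints}) and (\ref{amk}) it follows that, as $R\to\infty$,
\begin{equation}
S(\gamma)\leq S(\gamma_R)-{\cal N}\ln R
+\int\Big[\rho(\ln p+q-2)+\lambda P+(1-\lambda)Q
+\kappa\frac{|\nabla\rho|^2}\rho\Big]+o(1).
\end{equation}
Each term is integrable, since $\kappa<\frac14$ and $q=O(\ln\rho^{-1})$ for
small $\rho$. Combining this with Eq.~(\ref{end}) proves Eq.~(\ref{entropy}).

\subsection{The trace inequality}

Let $\varphi_j$ be the normalized eigenfunctions of $H_+^\Omega$, with
eigenvalues $\varepsilon_j$, and take $u_j=e^{-\varepsilon_j/2}\varphi_j$ for
$j\leq N$. Then
\begin{equation}
{\cal N}=\sum_{j\leq N}e^{-\varepsilon_j},\qquad
S(\gamma)=\int|T^\dagger u|^2=\int\Big(Q+\frac{|K|^2}\rho\Big).
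\end{equation}
Equation (\ref{entropy}) can therefore be written as
\begin{equation}
{\cal N}\leq\int\Big[\lambda(P-Q)-\frac{|K|^2}\rho
+\kappa\frac{|\nabla\rho|^2}\rho+\rho\Big(q+\ln\frac p{4\pi\rho}\Big)\Big].
\label{N1}
\end{equation}

The magnetic field enters through the identity
\[
T^\dagger\lambda T-T\lambda T^\dagger
=-2b\lambda-i(\partial_-\lambda)T+i(\partial_+\lambda)T^\dagger .
\]
Because $\lambda$ is a function of $\rho$, Eq.~(\ref{KJ}) gives
$-i(\partial_-\lambda)J+i(\partial_+\lambda)K=(d\lambda/d\rho)(|K|^2-|J|^2)$.
Using the definitions of $P$ and $Q$, and $d(\rho\lambda)/d\rho=1-\mu$, we obtain
\begin{equation}
\int\lambda(P-Q)=\int\Big[-2b\lambda\rho+(1-\mu)\frac{|K|^2-|J|^2}\rho\Big].
\end{equation}
Thus $J$ and $K$ appear in Eq.~(\ref{N1}) only in the combination
\[
\mu|K|^2+(1-\mu)|J|^2\geq\mu(1-\mu)|\bar K-J|^2=\mu(1-\mu)|\nabla\rho|^2,
\]
which is multiplied by $-1/\rho$. We arrive at
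\begin{equation}
{\cal N}+\int\Delta\,\frac{|\nabla\rho|^2}\rho\leq
\int\rho\Big(q-2b\lambda+\ln\frac p{4\pi\rho}\Big).
\label{N2}
\end{equation}
The gradient term is nonnegative by Eq.~(\ref{Delta}). (The exceptional value
$4\pi\rho=1$ does not matter, since $\nabla\rho=0$ almost everywhere on that
level set.)

It remains to bound the integrand on the right. Where $4\pi\rho\leq1$, we have
$4\pi\rho=p$ and $q=1+\lambda v$, so $4\pi$ times the integrand is
\begin{equation}
p(v)+p'(v)(2b-v)\leq p(2b)\leq G(b)
\label{tangent}
\end{equation}
by convexity. Where $y\equiv4\pi\rho>1$, it is $y(1-b-\ln y)$. This never
exceeds $e^{-b}$. If $b\geq0$ it decreases with $y$, and so is at most
$1-b\leq p(2b)$. In all cases it is at most $G(b)$. Letting $N\to\infty$
completes the proof of Eq.~(\ref{heat}).

\subsection{The probability of pair creation}

We restore $t$ and remove the boundary. The Feynman-Kac-It\^o formula
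\cite{Simon} expresses $4\pi t\rho_\pm(t,x)$ as the average of
$\exp(i\oint A\cdot d\omega\mp\int_0^tb\,d\tau)$ over Brownian loops $\omega$
based at $x$. For Dirichlet conditions, loops that leave $\Omega$ are
discarded. Hence $\rho_+\leq1/4\pi t$ if $b\geq0$. Moreover, if two problems
with $|b|\leq b_1$ coincide within a distance $d$ of $x$, their kernels at $x$
differ by at most
\begin{equation}
{\rm const}\cdot t^{-1}\exp(tb_1-{\rm const}\cdot d^2/t).
\label{local}
\end{equation}

Let $b$ be smooth and periodic, with any flux per cell. Applying
Eq.~(\ref{heat}) to large discs and using the estimate (\ref{local}), we get
$\av{\rho_+}\leq\av{G(tb)}/4\pi t$.

The other spin state is fixed by the index theorem \cite{MS}, whose proof here
is short. Let $k(x,x')$ be the kernel of
$T^\dagger e^{-tH_+}=e^{-tH_-}T^\dagger$. Then
$\partial_t(\rho_--\rho_+)=-i\partial_+[k(x,x)]$. The function $k(x,x)$ is
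gauge invariant and hence periodic, so $\av{\rho_--\rho_+}$ is independent of
$t$. Its limit as $t\to0$ is $\av{b}/2\pi$ by the loop formula. For $b\geq0$ we
conclude that
\begin{equation}
\av{\rho_++\rho_-}\leq\av{\frac{p(2tb)}{2\pi t}+\frac b{2\pi}}
=\av{\frac b{2\pi}\coth tb}.
\label{both}
\end{equation}
Substituting this into Eq.~(\ref{w}), we obtain the result announced in
Eq.~(\ref{main}):
\begin{equation}
\av{w}\leq\frac{e^2|E|}{4\pi^2}\sum_{n=1}^\infty\frac1n
\av{|B(x)|\coth\Big(n\pi\frac{|B(x)|}{|E|}\Big)}
\exp\Big(-\frac{n\pi m^2}{|eE|}\Big).
\label{result}
\end{equation}
The inequality holds for each $n$ separately. In particular it holds for the
mean number of pairs, which is the term $n=1$.

Equality requires a uniform field. To see this, set $t=1$ and keep the terms
dropped above. Since $b\geq0$, we have $4\pi\rho\leq1$. Let $\Gamma(\rho,b)$ be
$p(2b)$ minus the left side of Eq.~(\ref{tangent}). It is continuous and
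nonnegative, and vanishes only if $4\pi\rho=p(2b)$. Let
$F(\rho)=\int_0^\rho(\Delta/\rho')^{1/2}d\rho'$, which is continuous and
strictly increasing. The gradient term in Eq.~(\ref{N2}) is
$\int|\nabla F(\rho)|^2$. Apply the Poincar\'e inequality in each cell inside
$\Omega$, let $N\to\infty$, and then enlarge $\Omega$. This gives
\begin{equation}
\frac{\av{p(2b)}}{4\pi}-\av{\rho_+}\geq\frac{\av{\Gamma(\rho_+,b)}}{4\pi}
+c_0\av{\big(F(\rho_+)-\av{F(\rho_+)}\big)^2},
\end{equation}
where $c_0>0$ depends only on the cell. If the left side vanishes, $\rho_+$ is
constant and $p(2b)=4\pi\rho_+$, so $b$ is constant.

Nevertheless the bound cannot be lowered for any distribution of field values.
Replace $B(x)$ by $B(\epsilon x)$. As $\epsilon\to0$, the loop formula shows
that $\rho_\pm(t,x/\epsilon)$ tends to its value in the uniform field $b(x)$.
Since $H_\pm\geq0$, the kernels decrease with $t$, so the limit may be taken
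under the sum in Eq.~(\ref{w}). The left side of Eq.~(\ref{result}) thus tends
to the right side, which does not depend on $\epsilon$.

We turn to flux tubes. Let $B\geq0$ be smooth and equal to a constant
$B_0\geq0$ outside a disc. Repeat the tube on a square lattice of spacing $L$
and apply Eq.~(\ref{both}). By the estimate (\ref{local}), the other copies
change the integral of $\rho_\pm$ over the central cell by an amount that
vanishes as $L\to\infty$. Hence
\begin{equation}
\int d^2x\Big(\rho_++\rho_--\frac{b_0}{2\pi}\coth tb_0\Big)\leq
\frac1{2\pi}\int d^2x\,(b\coth tb-b_0\coth tb_0),
\label{tube}
\end{equation}
where $b_0=|e|B_0$ and the integrals are over the plane. For large $t$ the
integrand on the left is bounded, and is exponentially small outside a radius
of order $t$. We may therefore sum over $t=t_n$, with the result
\begin{equation}
\int d^2x\,[w(x)-w_0(E,B_0)]\leq\int d^2x\,[w_0(E,B(x))-w_0(E,B_0)].
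\label{result2}
\end{equation}

Some special cases provide checks. For uniform $B$, Eq.~(\ref{result}) is the
identity (\ref{w0}), and for $B=0$ it is Schwinger's formula. For weak, slowly
varying fields, the expansion in Eq.~(3.15) of Ref.~\cite{Fry2} shows that the
first gradient correction to the heat trace is $-(t^2/30\pi)\int|\nabla b|^2$.
Its sign agrees with Eq.~(\ref{tube}).

From $\coth y\leq1+1/y$ we also get a bound that involves only the flux:
\begin{equation}
\av{w}\leq w_0(E,0)-\frac{e^2|E\av{B}|}{4\pi^2}
\ln\Big[1-\exp\Big(-\frac{\pi m^2}{|eE|}\Big)\Big].
\end{equation}
At constant $E$, then, no redistribution of a given non-reversing flux can
produce an exponential enhancement of the kind proposed in Ref.~\cite{CF}. (The
parabolic profile used there is unbounded and lies outside our classes.)

If a periodic $B$ does reverse, Eq.~(\ref{heat}) still applies. With
$b_-=\max(-b,0)$ and ${\cal R}(y)=e^y(1-y/\sinh y)\leq y^2e^y/6$, the same
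steps give
\begin{equation}
\av{w}\leq\av{w_0(E,B(x))}+\frac{e^2E^2}{4\pi^3}\sum_{n=1}^\infty
\frac{e^{-m^2t_n}}{n^2}\av{{\cal R}(t_nb_-)}.
\label{reverse}
\end{equation}
The series converges if $b_-\leq m^2$, and receives contributions only from the
region where the field is reversed.

Finally, the total probability is Lorentz invariant. The bounds therefore hold
for every configuration that is of the above form in some inertial frame,
including boosted ones in which ${\bf E}$ and ${\bf B}$ are not parallel. One
replaces $|E|$ and $|B|$ by the local invariants ${\cal E}$ and ${\cal B}$ of
Ref.~\cite{Lin}, so that the right side is the space-time integral of Eq.~(36)
of that paper.

\section{2+1 dimensions}

In 2+1 dimensions a static magnetic field alone creates no pairs, but the same
heat kernel determines the shift of the vacuum energy. Let $b\geq0$ be smooth
with compact support. Equation (\ref{tube}) with $b_0=0$ reads
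\begin{equation}
Z(t)\equiv\int d^2x\Big(\rho_++\rho_--\frac1{2\pi t}\Big)\leq
\frac1{2\pi t}\int d^2x\,(tb\coth tb-1).
\label{Z}
\end{equation}
For two-component fermions the energy is \cite{Fry2}
\begin{equation}
U=\frac1{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,e^{-m^2t}Z(t).
\end{equation}
The weight is positive, so
\begin{equation}
U\leq\frac1{8\pi^{3/2}}\int d^2x\int_0^\infty\frac{dt}{t^{5/2}}\,
e^{-m^2t}(tb\coth tb-1)\leq\frac{\zeta(3/2)}{4\sqrt2\,\pi^2}\int d^2x\,b^{3/2}.
\label{U}
\end{equation}
In the last step we set $m=0$ and used
$y\coth y-1=\sum_{n\geq1}2y^2/(y^2+n^2\pi^2)$.

The best earlier bound of this form known to us, Eq.~(2.16) of
Ref.~\cite{Fry2}, has the constant $1/6\pi\approx0.0531$. The constant in
Eq.~(\ref{U}) is approximately $0.0468$, and it is Redlich's value for a
uniform field \cite{Redlich}. By Eq.~(\ref{both}), the same inequalities hold
per unit area for periodic fields. There the first is attained by uniform
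fields, and the second in the limit $m\to0$, so neither can be improved.

\section{1+1 dimensions}

In 1+1 dimensions the field strength has a single component. In the Euclidean
theory it plays the role of $b$, and the fermion determinant is \cite{Fry2}
\begin{equation}
\ln\det=-\frac12\int_0^\infty\frac{dt}t\,e^{-m^2t}Z(t).
\end{equation}
We take $b$ as in Sec.~III, insert Eq.~(\ref{Z}), and use Binet's formula
\begin{equation}
\Lambda(y)\equiv\ln\Gamma(y)-\big(y-\tfrac12\big)\ln y+y-\tfrac12\ln2\pi
=\frac12\int_0^\infty\frac{d\tau}\tau\,e^{-2y\tau}
\Big(\coth\tau-\frac1\tau\Big),
\end{equation}
in which $\Gamma$ is Euler's function. The result is
\begin{equation}
\ln\det\geq-\frac1{2\pi}\int d^2x\;b\,\Lambda\Big(\frac{m^2}{2b}\Big).
\label{det}
\end{equation}

This should be compared with Fry's inequality \cite{Fry1},
\[
\ln\det\geq\frac1{4\pi}\int d^2x\,
\Big[b-(b+m^2)\ln\Big(1+\frac b{m^2}\Big)\Big],
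\]
which is what one gets on replacing $G(y)$ by $e^{-y}$. Equation (\ref{det}) is
therefore strictly stronger for every $b\not\equiv0$. For weak fields its
integrand is $-b^2/12\pi m^2$ instead of $-b^2/8\pi m^2$. Its periodic version
is an equality for uniform fields of any strength.

\section{Summary and discussions}

We have extended the constant-field probability (\ref{w0}) to an optimal upper
bound for longitudinal magnetic fields of arbitrary non-reversing transverse
profile. The result is Eq.~(\ref{result}) for periodic fields and
Eq.~(\ref{result2}) for flux tubes. For these fields the locally constant field
approximation never underestimates the total probability, however rapidly the
field varies. In 2+1 and 1+1 dimensions the corresponding results are
Eqs.~(\ref{U}) and (\ref{det}).

All of them follow from the trace inequality (\ref{heat}), and can be stated
together. For smooth periodic $b\geq0$ and any function $f$ that is the Laplace
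transform of a positive measure,
\begin{equation}
\frac{\Tr f(H_+\oplus H_-)}{\rm area}\leq
\av{\frac b{2\pi}\Big[f(0)+2\sum_{l=1}^\infty f(2lb)\Big]}.
\end{equation}
The expression in brackets is understood as a limit where $b=0$, and a
field-independent divergence may be subtracted from both sides.

We have worked at one loop, without back reaction, and the electric field has
been constant. We have not proved Eq.~(\ref{main}) for magnetic fields that
change sign. The estimate of Eq.~(\ref{Delta2}) used $v\geq0$, and for such
fields we obtain only Eq.~(\ref{reverse}). Whether its second term can be
removed is left open.

\end{document}
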